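\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

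\begin{document}

\title{Chains and hypercyclicity of Lipschitz-free operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hypercyclic operators, weak mixing, Lipschitz-free spaces, targeting property, interval maps}
\subjclass[2020]{47A16; 46B20; 37B05; 37E05}

\begin{abstract}
We characterize the hypercyclicity of the Lipschitz-free operator $T_f$ for every Lipschitz self-map $f$ of every separable metric space $M$, with or without a fixed point. The condition is a chain version of the targeting property of Cobollo, Ernst, Menet and Peris. It shows that every hypercyclic Lipschitz-free operator is weakly mixing. The targeting property itself is not necessary, even when $M$ is countable and complete and all its non-zero points are isolated. For maps with a fixed point, we prove that topological transitivity passes from $f$ to $T_f$ when $M$ is compact but not in general, and that Devaney chaos always does. On a compact interval, hypercyclicity, mixing, chaos and frequent hypercyclicity of $T_f$ are equivalent. They hold exactly when $f$ is onto and the set of points $x$ with $f^{-2}(\{x\})=\{x\}$ is Lebesgue null.
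\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Lipschitz self-map $f$ of a metric space $M$ induces a bounded linear operator $T_f$ on the Lipschitz-free space $\free{M}$. This paper determines, in terms of $f$ alone, when $T_f$ has a dense orbit.

The first results on this question were sufficient conditions, for maps fixing the base point $0$. Murillo-Arcila and Peris \cite{MP15} proved that $T_f$ inherits weak mixing and mixing from $f$, and also chaos when $f$ is weakly mixing. Abbar, Coine and Petitjean \cite{ACP21} gave a metric form of the Hypercyclicity Criterion. Coine, Kaufmann, Petitjean and Tapia-Garc\'ia \cite{CKPT26} extended the inheritance results to maps without fixed points.

The closest work to ours is that of Cobollo, Ernst, Menet and Peris \cite{CEMP26}. Starting from the description of hypercyclic shifts on trees in \cite{GEPa23}, they isolated the \emph{targeting property} and proved that it makes $T_f$ weakly mixing. Their main result \cite[Theorem 4.16]{CEMP26} is a converse: if $M$ is countable and asymptotically uniformly discrete and $f(0)=0$, then hypercyclicity of $T_f$, weak mixing of $T_f$ and the targeting property of $f$ are equivalent. The hypothesis on $M$ forces every non-zero point to be isolated.

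These papers leave three questions open.
\begin{enumerate}[(Q1)]
\item Which maps $f$ have a hypercyclic $T_f$? This is asked in \cite[Problem 5.1]{CEMP26} for countable spaces whose non-zero points are isolated.
\item Is every hypercyclic $T_f$ weakly mixing? The question comes from \cite{ACP21}, and is asked for maps without fixed points in \cite[Question 3]{CKPT26}. For bounded $M$ the answer is known to be positive \cite[Section 5]{CEMP26}. For general operators it is negative \cite{DR09,BM07}.
\item If $f(0)=0$, does $T_f$ inherit topological transitivity, or Devaney chaos, from $f$? Both cases are stated as open by Bargetz and K\"ugler \cite{BK26}. Transitivity is known to be inherited on finitely branching compact $\R$-trees \cite{ACP21} and, by work of K\"ugler reported in \cite{BK26}, on compact graphs.
\end{enumerate}

We answer all three. For each $n$, let $d_n$ be the largest metric below $d$ for which $f^n\colon (M,d)\to(M,d_n)$ is $1$-Lipschitz. We say that $f$ has the \emph{chain targeting property} if, for every finite set $F$, both $F$ and $f^n(F)$ have arbitrarily small $d_n$-diameter for a suitable $n$. Our main result, Theorem~\ref{thm:main}, states that for every separable $M$ and every Lipschitz map $f\colon M\to M$,
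\[
\begin{aligned}
T_f \text{ is hypercyclic}&\iff T_f\text{ is weakly mixing}\\
&\iff f\text{ has the chain targeting property}.
\end{aligned}
\]
The distance $d_n$ is computed along chains, and the targeting property corresponds to certain chains with three links. Longer chains cannot be avoided: Example~\ref{ex:long} shows that no bound on the number of links gives a characterization, even for the spaces of \cite[Problem 5.1]{CEMP26}.

The proof tests transitivity on one pair of vectors whose coefficients cannot cancel. We take this idea from \cite{CEMP26}, where powers of $3$ are used as coefficients. There the coefficients are compared point by point, which requires isolated points. We compare them across the level sets of a $d_n$-Lipschitz function, which requires nothing of $M$.

Section 2 introduces the metrics $d_n$ and relates them to $T_f$. Section 3 proves the characterization, recovers the theorem of \cite{CEMP26} from it, and gives the example with long chains. Section 4 settles (Q3): transitivity is inherited on all compact spaces but not on all bounded ones, and chaos is always inherited. Section 5 treats compact intervals, where the characterization becomes explicit and hypercyclicity already implies mixing, chaos and frequent hypercyclicity.

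\section{Lipschitz-free operators and chains}

Throughout, $(M,d)$ is a metric space with at least two points and a base point $0$. Scalars are real, balls are open, and $\N_0=\N\cup\{0\}$. We refer to \cite{Wea18} for Lipschitz-free spaces and to \cite{GEP11} for linear dynamics.

Let $\Lip_0(M)$ be the space of Lipschitz functions $M\to\R$ vanishing at $0$, normed by the Lipschitz constant. The space $\free{M}$ is the closed linear span of the evaluations $\delta_x$ in $\Lip_0(M)^*$. Its dual is $\Lip_0(M)$, and we have $\delta_0=0$ and $\|\delta_x-\delta_y\|=d(x,y)$. Every Lipschitz map from $M$ to a Banach space that vanishes at $0$ extends uniquely to an operator on $\free{M}$. Hence every Lipschitz map $f\colon M\to M$ defines an operator $T_f$ on $\free{M}$ by
\[
T_f(\delta_x-\delta_y)=\delta_{f(x)}-\delta_{f(y)},\qquad x,y\in M .
\]
If $f(0)=0$, this is the usual Lipschitz-free operator. In general it is the operator $T_{f,0}$ of \cite{CKPT26}, where it is shown that the choice of base point does not matter up to conjugacy. We have $T_f^n=T_{f^n}$ and $T_f^*g=g\circ f-g(f(0))$.

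For a continuous self-map $h$ of a topological space and non-empty open sets $U,V$, put
\[
N_h(U,V)=\{n\in\N_0: h^n(U)\cap V\neq\emptyset\}.
\]
The map $h$ is \emph{(topologically) transitive} if all these return sets are non-empty, \emph{weakly mixing} if any two of them meet, and \emph{mixing} if all of them are cofinite. It is \emph{chaotic} if it is transitive and has a dense set of periodic points. By Birkhoff's theorem, an operator on a separable Banach space is transitive if and only if it is \emph{hypercyclic}, that is, has a dense orbit. It is \emph{frequently hypercyclic} if some orbit visits each non-empty open set along a set of times of positive lower density.

\subsection{The metrics $d_n$}

Fix a Lipschitz map $f\colon M\to M$. The following is the usual construction of a quotient metric, applied to two copies of $M$ glued along $f^n$.

\begin{definition}
Let $n\in\N_0$. An \textbf{$n$-chain} from $p$ to $q$ consists of points $p=p_0,p_1,\dots,p_m=q$ and pairs $(a_i,b_i)\in M\times M$, $1\le i\le m$, such that for each $i$
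\[
(p_{i-1},p_i)=(a_i,b_i)\qquad\text{or}\qquad (p_{i-1},p_i)=(f^n(a_i),f^n(b_i)).
\]
The step from $p_{i-1}$ to $p_i$ is a \textbf{link}, and its \textbf{cost} is $d(a_i,b_i)$. The cost of the chain is the sum of the costs of its links. We denote by $d_n(p,q)$ the infimum of the costs of all $n$-chains from $p$ to $q$.
\end{definition}

Chains can be reversed and concatenated, so $d_n$ is a pseudometric. It is the largest one such that
\begin{equation}\label{eq:dn}
d_n(a,b)\le d(a,b)\quad\text{and}\quad d_n(f^n(a),f^n(b))\le d(a,b)\qquad (a,b\in M).
\end{equation}
In particular it is a metric, since it follows that
\begin{equation}\label{eq:lower}
d_n\ge \frac{d}{\max\{1,\Lip(f^n)\}}.
\end{equation}

\subsection{What the metrics $d_n$ measure}

For $\nu\in\free{M}$ we set
\[
\|\nu\|_n=\inf\{\|\rho\|+\|\nu-T_f^n\rho\| : \rho\in\free{M}\}.
\]
This is a seminorm, and for all $\mu,\nu\in\free{M}$,
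\begin{equation}\label{eq:transition}
\|\nu-T_f^n\mu\|_n=\inf\{\|\xi-\mu\|+\|T_f^n\xi-\nu\| : \xi\in\free{M}\}.
\end{equation}
Thus $\|\nu-T_f^n\mu\|_n$ is small exactly when $T_f^n$ sends some vector near $\mu$ to a vector near $\nu$.

\begin{lemma}\label{lem:seminorm}
Let $n\in\N_0$.
\begin{enumerate}[\rm(a)]
\item $\|\delta_p-\delta_q\|_n\le d_n(p,q)$ for all $p,q\in M$.
\item If $g\colon M\to\R$ is $1$-Lipschitz for $d_n$ and $g(0)=0$, then $g\in\Lip_0(M)$ and $|\langle g,\nu\rangle|\le\|\nu\|_n$ for all $\nu\in\free{M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The choice $\rho=0$ gives $\|\delta_a-\delta_b\|_n\le d(a,b)$. The choice $\rho=\delta_a-\delta_b$ gives $\|\delta_{f^n(a)}-\delta_{f^n(b)}\|_n\le d(a,b)$. Now sum along a chain.

(b) By \eqref{eq:dn}, both $g$ and $(T_f^n)^*g$ lie in the unit ball of $\Lip_0(M)$. So, for every $\rho$,
\[
|\langle g,\nu\rangle|\le|\langle (T_f^n)^*g,\rho\rangle|+|\langle g,\nu-T_f^n\rho\rangle|\le\|\rho\|+\|\nu-T_f^n\rho\|. \qedhere
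\]
\end{proof}

\section{The chain targeting property}

For a non-empty finite set $F\subset M$ and $\eps>0$, put
\[
\omega_n(F)=\max_{x,y\in F}\max\{d_n(x,y),\,d_n(f^n(x),f^n(y))\}
\]
and
\[
A(F,\eps)=\{n\in\N_0:\omega_n(F)<\eps\}.
\]

\begin{definition}
The map $f$ has the \textbf{chain targeting property} if all the sets $A(F,\eps)$ are non-empty. It has the \textbf{strict chain targeting property} if all of them are cofinite.
\end{definition}

\begin{remark}\label{rem:basic}
\begin{enumerate}[(a)]
\item The sets $A(F,\eps)$ decrease when $F$ grows or $\eps$ decreases. By \eqref{eq:lower}, any given finite set of integers is excluded from $A(F,\eps)$ if $F$ contains two given distinct points and $\eps$ is small enough. Hence, under the chain targeting property, all the sets $A(F,\eps)$ are infinite.
\item If $f(0)=0$, the property says that for all $F$ and $\eps$ there is $n$ with
\[
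d_n(x,0)<\eps\quad\text{and}\quad d_n(f^n(x),0)<\eps\qquad(x\in F).
\]
These are chain versions of blow-up and of collapse, respectively.
\end{enumerate}
\end{remark}

The next estimate shows that a single pair of vectors controls $\omega_n(F)$, for all $n$ at once.

\begin{proposition}\label{prop:key}
Let $F\subset M$ have $m\ge2$ elements, let $e\in F$, and put $\mu_F=\sum_{x\in F}(\delta_x-\delta_e)$. Then
\[
\omega_n(F)\le\|m\mu_F-T_f^n\mu_F\|_n\qquad\text{for every } n\in\N_0 .
\]
\end{proposition}

\begin{proof}
Write $\mu_F=\sum_{x\in F}c_x\delta_x$, where $c_e=1-m$ and $c_x=1$ for $x\neq e$. The coefficients add up to $0$, so $T_f^n\mu_F=\sum_{x\in F}c_x\delta_{f^n(x)}$.

For $B\subset F$ let $c(B)=\sum_{x\in B}c_x$. This equals $|B|$ if $e\notin B$, and $|B|-m$ if $e\in B$. So $c(B)$ is an integer with $|c(B)|\le m-1$, and it vanishes only for $B=\emptyset$ and $B=F$. Consequently, for $B,C\subset F$,
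\begin{equation}\label{eq:nocancel}
|m\,c(B)-c(C)|\ge1\quad\text{unless } B,C\in\{\emptyset,F\}.
\end{equation}

Let $g\colon M\to\R$ be $1$-Lipschitz for $d_n$. For $t\in\R$ define
\[
B_t=\{x\in F:g(x)>t\},\qquad C_t=\{x\in F:g(f^n(x))>t\},
\]
and $s(t)=m\,c(B_t)-c(C_t)$. Then $s$ is a step function with compact support. Put
\[
\theta(u)=\int_{g(0)}^u\sgn s(t)\,dt .
\]
The function $\theta\circ g$ vanishes at $0$ and is $1$-Lipschitz for $d_n$. Since $\sum_x c_x=0$, any real numbers $(u_x)_{x\in F}$ satisfy
\[
\sum_{x\in F}c_x\theta(u_x)=\int_\R\sgn s(t)\;c(\{x\in F:u_x>t\})\,dt .
\]
Apply this to $u_x=g(x)$ and to $u_x=g(f^n(x))$. With Lemma~\ref{lem:seminorm}(b) we obtain
\begin{equation}\label{eq:levels}
\int_\R|s(t)|\,dt=\langle\theta\circ g,\;m\mu_F-T_f^n\mu_F\rangle\le\|m\mu_F-T_f^n\mu_F\|_n .
\end{equation}

Now fix $x,y\in F$. Take first $g=d_n(\cdot,y)$. For $0\le t<d_n(x,y)$ the set $B_t$ contains $x$ and not $y$, so $|s(t)|\ge1$ by \eqref{eq:nocancel}. The left-hand side of \eqref{eq:levels} is therefore at least $d_n(x,y)$. Take next $g=d_n(\cdot,f^n(y))$. For $0\le t<d_n(f^n(x),f^n(y))$ the set $C_t$ contains $x$ and not $y$. This time the left-hand side is at least $d_n(f^n(x),f^n(y))$.
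\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a metric space and let $f\colon M\to M$ be a Lipschitz map. Every return set $N_{T_f}(U,V)$ contains a set $A(F,\eps)$, and every set $A(F,\eps)$ contains a return set of $T_f$. Consequently, the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $T_f$ is topologically transitive;
\item $T_f$ is weakly mixing;
\item $f$ has the chain targeting property.
\end{enumerate}
If $M$ is separable, they are equivalent to the hypercyclicity of $T_f$. Moreover, $T_f$ is mixing if and only if $f$ has the strict chain targeting property.
\end{theorem}

\begin{proof}
Let $U,V\subset\free{M}$ be non-empty and open. There are a finite set $F\ni0$, vectors $\mu=\sum_{x\in F}a_x\delta_x$ and $\nu=\sum_{x\in F}b_x\delta_x$, and $\eta>0$ such that $B(\mu,\eta)\subset U$ and $B(\nu,\eta)\subset V$. Put $K=1+\sum_{x\in F}(|a_x|+|b_x|)$. By Lemma~\ref{lem:seminorm}(a),
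\[
\|\nu-T_f^n\mu\|_n\le\sum_{x\in F}|b_x|\,d_n(x,0)+\sum_{x\in F}|a_x|\,d_n(f^n(x),f^n(0))\le K\omega_n(F).
\]
By \eqref{eq:transition}, it follows that $A(F,\eta/K)\subset N_{T_f}(U,V)$.

Conversely, let $F$ and $\eps$ be given. We may assume that $m=|F|\ge2$. Take $U=B(\mu_F,\eps/2)$ and $V=B(m\mu_F,\eps/2)$. If $n\in N_{T_f}(U,V)$, then $\|m\mu_F-T_f^n\mu_F\|_n<\eps$ by \eqref{eq:transition}. Proposition~\ref{prop:key} gives $n\in A(F,\eps)$.

The two inclusions prove (1)$\Leftrightarrow$(3) and the assertion on mixing. Since
\[
A(F_1\cup F_2,\min\{\eps_1,\eps_2\})\subset A(F_1,\eps_1)\cap A(F_2,\eps_2),
\]
condition (3) implies that any two return sets meet, which is (2). The implication (2)$\Rightarrow$(1) is trivial. Finally, $\free{M}$ is separable when $M$ is, and then Birkhoff's theorem applies.
\end{proof}

This answers (Q1) and (Q2). By the theorem of B\`es and Peris \cite{BP99}, it also shows that every hypercyclic Lipschitz-free operator satisfies the Hypercyclicity Criterion. When $M$ is totally bounded, the condition takes a simpler form.

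\begin{corollary}\label{cor:compact}
Let $M$ be totally bounded and let $f\colon M\to M$ be Lipschitz. Then $T_f$ is hypercyclic if and only if $\inf_n\diam(M,d_n)=0$, and it is mixing if and only if $\lim_n\diam(M,d_n)=0$.
\end{corollary}

\begin{proof}
We always have $\omega_n(F)\le\diam(M,d_n)$. If $F$ is a finite $\eps$-net of $(M,d)$, then $\diam(M,d_n)\le\omega_n(F)+2\eps$ for all $n$, because $d_n\le d$.
\end{proof}

\subsection{When short chains suffice}

Assume that $f(0)=0$. Following \cite{CEMP26}, $f$ has the \emph{targeting property} around $0$ if for every finite $F\subset M$ and $\eps>0$ there is $n\in\N$ such that, for all $x,y\in F$:
\begin{enumerate}[(i)]
\item some $u,u_0\in M$ satisfy $\max\{d(u,x),d(u_0,0),d(f^n(u),f^n(u_0))\}<\eps$;
\item some $v,v_0\in M$ satisfy $\max\{d(v,v_0),d(f^n(v),y),d(f^n(v_0),0)\}<\eps$.
\end{enumerate}
These two conditions provide the $n$-chains
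\begin{equation}\label{eq:three}
f^n(x),\ f^n(u),\ f^n(u_0),\ 0\qquad\text{and}\qquad y,\ f^n(v),\ f^n(v_0),\ 0,
\end{equation}
each made of three links of cost less than $\eps$. So the targeting property implies the chain targeting property.

The space $M$ is \emph{asymptotically uniformly discrete} if for each $\eps>0$ there is $r_\eps>0$ such that $0<d(a,b)<r_\eps$ forces $a,b\in B(0,\eps)$. Together with Theorem~\ref{thm:main}, the next proposition gives back \cite[Theorem 4.16]{CEMP26}.

\begin{proposition}
If $M$ is asymptotically uniformly discrete and $f(0)=0$, then the chain targeting property implies the targeting property around $0$.
\end{proposition}

\begin{proof}
Fix $F$ and $\eps$, and put $W=B(0,\eps)$. We claim that $d_n(p,0)<r_\eps$ implies $p\in W\cup f^n(W)$. This is clear if $p=0$. Otherwise, take an $n$-chain from $p$ to $0$ of cost less than $r_\eps$, and consider its first link with distinct endpoints. That link starts at $p$, and its pair $(a,b)$ satisfies $0<d(a,b)<r_\eps$. Hence $a\in W$, and $p$ is either $a$ or $f^n(a)$.

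Choose $n\ge1$ in $A(F\cup\{0\},r_\eps)$ and let $x,y\in F$. By the claim, $f^n(x)$ and $y$ lie in $W\cup f^n(W)$. For (i), take $u=x$, with $u_0=0$ if $f^n(x)\in W$, and with $u_0=a$ if $f^n(x)=f^n(a)$ for some $a\in W$. For (ii), take $v_0=0$, with $v=0$ if $y\in W$, and with $v=a$ if $y=f^n(a)$ for some $a\in W$.
\end{proof}

\subsection{When long chains are needed}

The targeting property does not characterize hypercyclicity on the spaces of \cite[Problem 5.1]{CEMP26}. Neither does any variant of it with a bounded number of links.

\begin{example}\label{ex:long}
\emph{There are a countable complete metric space $M$ whose non-zero points are isolated, and a $2$-Lipschitz map $f$ on $M$ whose only fixed point is $0$, with the following properties. The operator $T_f$ is mixing. For each $j\in\N$ there is $y_j\in M$ such that, for every $n$, every $n$-chain from $y_j$ to $0$ whose links cost less than $1$ has at least $j$ links. In particular, $f$ fails the targeting property.}

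Let $Z$ be the set of finite words over the alphabet $\N$, including the empty word $\varnothing$. For $z\in Z$ and $j\in\N$, let $r_j(z)$ be the largest $r\ge0$ such that $z$ ends with $r$ copies of the letter $j$. Let $M=\{0\}\cup(\N\times Z)$, and write $(0,z)=0$ for all $z$. Join $(j-1,z)$ to $(j,z)$ by an edge of length $2^{-r_j(z)}$, and give $M$ the path metric of this tree.

Thus $M$ is a union of rays, one for each word, glued at $0$. On each ray, all edges but at most one have length $1$. The non-zero points are isolated. A Cauchy sequence has a subsequence that either stays in one ray or visits each ray at most once. In the first case this subsequence is eventually constant, and in the second it tends to $0$. So $M$ is complete.

Put $f(j,\varnothing)=0$. For $z\ne\varnothing$ put $f(j,z)=(j,z^-)$, where $z^-$ is $z$ without its last letter. Since $r_j(z^-)\ge r_j(z)-1$, the length of each edge is at most doubled, and $f$ is $2$-Lipschitz. Every point is eventually mapped to $0$.

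The edge from $(j-1,z)$ to $(j,z)$ is the image under $f^n$ of the $j$-th edge on the ray of the word $zj\cdots j$, obtained by appending $n$ copies of $j$. That edge has length at most $2^{-n}$. Hence $d_n((j,z),0)\le j2^{-n}$. So $f$ has the strict chain targeting property, and $T_f$ is mixing.

Call $j$ the height of $(j,z)$. If $0<d(a,b)<1$, then either $a$ and $b$ are the endpoints of an edge, or both have height $1$. In either case the heights of $a$ and $b$ differ by at most $1$, and so do those of $f^n(a)$ and $f^n(b)$. A link of cost less than $1$ therefore changes the height by at most $1$, and we may take $y_j=(j,\varnothing)$. By \eqref{eq:three}, condition (ii) fails for $y=y_4$ and $\eps=1$.
\end{example}

A compact counterexample is given in Example~\ref{ex:diffeo}.

\section{Transitive maps and their linearizations}

We turn to (Q3), beginning with the negative answer.

\begin{theorem}\label{thm:linear}
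Let $S$ be an operator on a non-zero separable Banach space $X$. Let $M$ be $X$ with base point $0$ and with either of the metrics $\|x-y\|$ and $\min\{\|x-y\|,1\}$. Then $T_S$ is hypercyclic on $\free{M}$ if and only if $S$ is weakly mixing.

In particular, there is a transitive Lipschitz map $f$ on a bounded, complete, separable metric space such that $f(0)=0$ and $T_f$ is not hypercyclic.
\end{theorem}

\begin{proof}
The map $S$ is Lipschitz for both metrics, and the chains of cost less than $1$ are the same for both, with the same costs. By Theorem~\ref{thm:main} it suffices to treat the norm metric.

If $S$ is weakly mixing, so is $T_S$ by \cite{MP15}. Conversely, suppose that $T_S$ is hypercyclic. Then it is weakly mixing by Theorem~\ref{thm:main}. The identity of $X$ extends to a surjective operator $\beta\colon\free{X}\to X$ with $\beta(\delta_x)=x$, and $\beta T_S=S\beta$. Hence $N_S(U,V)\supset N_{T_S}(\beta^{-1}(U),\beta^{-1}(V))$ for all $U,V$, and $S$ is weakly mixing.

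For the last assertion, take the truncated metric and let $f=S$ be a hypercyclic operator that is not weakly mixing. Such operators exist by the theorem of de la Rosa and Read \cite{DR09}; see also \cite{BM07}.
\end{proof}

The answer becomes positive under compactness, and it is always positive for chaos. The proof of part (b) adapts the classical argument showing that chaotic operators are weakly mixing; see \cite[Section 2.5]{GEP11}.

\begin{theorem}\label{thm:inherit}
Let $f\colon M\to M$ be a Lipschitz map with $f(0)=0$.
\begin{enumerate}[\rm(a)]
\item If $f$ is transitive and $M$ is totally bounded, then $T_f$ is hypercyclic and weakly mixing.
\item If $f$ is chaotic, then $T_f$ is chaotic and weakly mixing.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\eps>0$ and put $W=B(0,\eps)$. For $k\in\N_0$, the set $W_k=\bigcap_{i=0}^kf^{-i}(W)$ is an open neighbourhood of $0$.

(a) Cover $M$ by balls $V_1,\dots,V_m$ of radius $\eps$. By transitivity and induction on $m$, there are a non-empty open set $V$ and integers $k_j\ge0$ with $f^{k_j}(V)\subset V_j$ for all $j$. Let $k=\max_jk_j$, and choose $w\in W_k$ and $n$ with $f^n(w)\in V$. The point $w_j=f^{k_j}(w)$ lies in $W$, and $f^n(w_j)=f^{k_j}(f^n(w))\in V_j$. So every $p\in V_j$ satisfies
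\[
d_n(p,0)\le d(p,f^n(w_j))+d(w_j,0)<3\eps .
\]
Thus $\diam(M,d_n)\le6\eps$. Corollary~\ref{cor:compact} and Theorem~\ref{thm:main} give the conclusion.

(b) Call a set $A\subset\N_0$ \emph{thickly syndetic} if for every $k$ there is $K$ such that each block of $K$ consecutive non-negative integers contains $k$ consecutive elements of $A$. Applying the definition twice shows that the intersection of two such sets is again thickly syndetic.

Each set $N_f(U,V)$ contains an infinite arithmetic progression. Indeed, if $n\in N_f(U,V)$, then $U\cap f^{-n}(V)$ contains a periodic point, and if $q$ is its period then $n+q\N_0\subset N_f(U,V)$. Moreover,
\begin{align*}
n\in N_f(U,W_k)&\implies\{n,\dots,n+k\}\subset N_f(U,W),\\
k\le n\in N_f(W_k,U)&\implies\{n-k,\dots,n\}\subset N_f(W,U).
\end{align*}
So $N_f(U,W)$ and $N_f(W,U)$ are thickly syndetic for every non-empty open set $U$.

Given a finite set $F$, we can therefore find an $n$ that belongs to $N_f(B(x,\eps),W)$ and to $N_f(W,B(x,\eps))$ for all $x\in F$. By \eqref{eq:dn}, $d_n(f^n(x),0)<2\eps$ and $d_n(x,0)<2\eps$ for all $x\in F$. Hence $f$ has the chain targeting property, and $T_f$ is weakly mixing. Finally, the span of the vectors $\delta_x$ with $x$ periodic is dense and consists of periodic vectors, as noted in \cite{ACP21}.
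\end{proof}

The fixed point cannot be dropped in (a). An irrational rotation of the circle is transitive, and it satisfies $d_n=d$ for all $n$.

\section{Maps of a compact interval}

Let $I=[0,1]$ and let $\lambda$ be Lebesgue measure. Abbar, Coine and Petitjean \cite{ACP21} proved that a transitive Lipschitz map of $I$ has a weakly mixing and chaotic linearization. We now treat all Lipschitz maps $f\colon I\to I$. Put
\[
P_f=\{x\in I:f^{-2}(\{x\})=\{x\}\},
\]
the set of fixed points of $f^2$ that have no other preimage under $f^2$.

\begin{theorem}\label{thm:interval}
For a Lipschitz map $f\colon I\to I$, the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $T_f$ is hypercyclic;
\item $T_f$ is mixing;
\item $T_f$ is chaotic;
\item $T_f$ is frequently hypercyclic;
\item $f$ is onto and $\lambda(P_f)=0$.
\end{enumerate}
\end{theorem}

We use the Frequent Hypercyclicity Criterion in the following form; see \cite{BGE07} and \cite[Section 9.2]{GEP11}.

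\begin{theorem}\label{thm:FHC}
Let $T$ be an operator on a separable Banach space $X$. Suppose that each $u$ in a dense subset of $X$ lies on a two-sided orbit $(u_k)_{k\in\Z}$, with $u_0=u$, $Tu_k=u_{k+1}$ and $\sum_{k\in\Z}\|u_k\|<\infty$. Then $T$ is frequently hypercyclic, chaotic and mixing.
\end{theorem}

The summable orbits will come from wandering sets, as they do for dissipative composition operators in \cite{DP21}. Our maps need be neither injective nor dissipative. The wandering sets are supplied instead by a monotone right inverse of $f$.

\subsection{The operator on $L^1$}

We identify $\free{I}$ with $L^1(I)$ through the standard isometry $\delta_x\mapsto\one_{[0,x]}$, so that $\langle g,\phi\rangle=\int g'\phi\,d\lambda$. Elements of $L^1(I)$ are represented by real-valued Borel functions defined everywhere. A function \emph{lives on} a set if it vanishes outside that set.

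Let $h\colon I\to I$ be Lipschitz. Put $s_h(x)=\sgn h'(x)$ where the derivative exists, and $s_h(x)=0$ elsewhere. The area formula \cite[Section 3.3]{EG92} states that
\[
\int_Iu\,|h'|\,d\lambda=\int_I\ \sum_{h(x)=y}u(x)\,d\lambda(y)
\]
for Borel functions $u$ that are non-negative or integrable. Taking indicator functions for $u$ gives two facts.
\begin{enumerate}[({A}1)]
\item For almost every $y$, the set $h^{-1}(\{y\})$ is finite and $s_h$ does not vanish on it.
\item If $E$ is null, then $h(E)$ is null and $s_h=0$ almost everywhere on $h^{-1}(E)$.
\end{enumerate}
It also gives
\begin{equation}\label{eq:transfer}
T_h\phi(y)=\sum_{h(x)=y}s_h(x)\phi(x)\qquad\text{for almost every }y.
\end{equation}
Indeed, for $g\in C^1(I)$, both sides integrated against $g'$ give $\int(g'\circ h)\,h'\phi\,d\lambda$.

Suppose that $E$ is a Borel set and $\sigma\colon E\to I$ is a Borel map with $h(\sigma(y))=y$ on $E$. Then $\sigma(E)=\{x\in h^{-1}(E):\sigma(h(x))=x\}$ is a Borel set. If $\phi$ is bounded and lives on $E$, we call
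\[
\psi=s_h\cdot(\phi\circ h)\cdot\one_{\sigma(E)}
\]
the \emph{lift of $\phi$ along $\sigma$}. It lives on $\sigma(E)$ and satisfies $\sup|\psi|\le\sup|\phi|$. By (A1) and \eqref{eq:transfer}, $T_h\psi=\phi$.

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Write $G=f^2$, $T=T_G=T_f^2$ and $P=P_f$. Each of (2), (3) and (4) implies (1).

Assume (1). Then $T_f$ has dense range. The function $\dist(\cdot,f(I))-\dist(0,f(I))$ lies in the kernel of $T_f^*$, so it is zero, and $f$ is onto. The functions $y\mapsto\min G^{-1}(\{y\})$ and $y\mapsto\max G^{-1}(\{y\})$ are semicontinuous, so $P$ is a Borel set. Since $G$ is the identity on $P$, we have $s_G=1$ almost everywhere on $P$. By \eqref{eq:transfer}, $T\phi=\phi$ almost everywhere on $P$, for every $\phi$. The functional $\phi\mapsto\int_P\phi\,d\lambda$ thus takes at most two values on each orbit of $T_f$. As some orbit is dense, the functional is zero, and (5) holds.

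Now assume (5). Let $D^+$ be the space of all $\phi\in L^1(I)$ with $\sum_{k\ge0}\|T^k\phi\|<\infty$. Let $D^-$ be the space of all $\phi$ for which there is a sequence $(\phi_k)_{k\ge0}$ with $\phi_0=\phi$, $T\phi_{k+1}=\phi_k$ and $\sum_k\|\phi_k\|<\infty$. Put $D=D^+\cap D^-$. A summable two-sided orbit $(u_k)$ of $T_f^2$ becomes one of $T_f$ when the vectors $T_fu_k$ are inserted. By Theorem~\ref{thm:FHC}, assertions (2), (3) and (4) will follow once we show that $D$ is dense.

Choose $a,b\in I$ with $f(a)=0$ and $f(b)=1$. Among the points between $a$ and $b$ at which $f$ takes the value $y$, let $S(y)$ be the one closest to $a$. By the intermediate value theorem, $S\colon I\to I$ is well defined and strictly monotone. Thus $R=S\circ S$ is strictly increasing, and $G\circ R$ is the identity.

\medskip
\emph{Step 1. There are Borel sets $C_1\subset C_2\subset\cdots$ with union $I\setminus P$ such that every bounded function living on some $C_j$ belongs to $D^-$.}

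For rational $q$ let
\[
E_q^+=\{y:y<q\le R(y)\},\qquad E_q^-=\{y:R(y)\le q<y\}.
\]
These sets cover $\{y:R(y)\ne y\}$. Let $E$ be one of them. Orbits of $R$ are monotone, so each orbit visits $E$ at most once. As $R$ is injective, the sets $R^k(E)$, $k\ge0$, are pairwise disjoint. If $\phi$ is bounded and lives on $E$, its successive lifts $\phi_k$ along $R$ live on $R^k(E)$ and are bounded by $\sup|\phi|$. Hence $\sum_k\|\phi_k\|\le\sup|\phi|$, and $\phi\in D^-$.

Next let $E_*=\{y:R(y)=y\}\setminus P$. Each $y\in E_*$ is fixed by $G$ and has a second preimage under $G$. Let $\sigma(y)=\min G^{-1}(\{y\})$ if this point differs from $y$, and $\sigma(y)=\max G^{-1}(\{y\})$ otherwise. Then $\sigma$ is Borel, $G(\sigma(y))=y$, and $\sigma(y)$ is not fixed by $G$. Put $E_0=E_*$ and $E_k=R^{k-1}(\sigma(E_*))$ for $k\ge1$. The $G$-orbit of a point of $E_k$ first reaches a fixed point of $G$ at time $k$, so the sets $E_k$ are pairwise disjoint. Lifting once along $\sigma$ and then repeatedly along $R$, we see as before that bounded functions living on $E_*$ belong to $D^-$.

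The countably many sets $E_q^\pm$ and $E_*$ have union $I\setminus P$. We enumerate them and let $C_j$ be the union of the first $j$.

\medskip
\emph{Step 2. For every $n\ge1$, $\ker T^n\subset\overline D$.}

Let $h=G^n$ and suppose that $T_h\phi=0$. The sets $C_j'=C_j\cap\{|\phi|\le j\}$ increase to $I\setminus P$. The sets $h(I\setminus C_j')$ are measurable and decreasing. A point in all of them either has infinitely many preimages under $h$ or belongs to $h(P)$. By (A1), (A2) and $\lambda(P)=0$, their intersection is null. So there are decreasing Borel sets $B_j\supset h(I\setminus C_j')$ whose intersection $B$ is null. Define
\[
\phi^{(j)}(x)=\begin{cases}
0&\text{if }x\notin C_j',\\
0&\text{if }s_h(x)\ne0\text{ and }h(x)\in B_j,\\
\phi(x)&\text{otherwise.}
\end{cases}
\]
By Step 1, $\phi^{(j)}\in D^-$. If $y\in B_j$, then $s_h\phi^{(j)}$ vanishes on $h^{-1}(\{y\})$. If $y\notin B_j$, then $\phi^{(j)}=\phi$ on $h^{-1}(\{y\})$. By \eqref{eq:transfer}, $T_h\phi^{(j)}=0$, and so $\phi^{(j)}\in D$. Finally, $\phi^{(j)}\to\phi$ pointwise outside $P\cup(\{s_h\ne0\}\cap h^{-1}(B))$, a set which is null by (A2). By dominated convergence, $\phi\in\overline D$.

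\medskip
\emph{Step 3. Every bounded function living on $\Omega=\bigcap_{n\ge0}R^n(I)$ belongs to $\overline D$.}

By dominated convergence and linearity, we may assume that the function $\phi$ lives on $\Omega\cap E$, where $E$ is one of the sets $E_q^\pm$, $E_*$. In particular $\phi\in D^-$.

Suppose that $E=E_q^\pm$. The only point of $R^n(I)$ that $G^n$ maps to $y$ is $R^n(y)$. So \eqref{eq:transfer} gives $|T^n\phi(y)|\le|\phi(R^n(y))|$ for almost every $y$. Each orbit of $R$ visits $E$ at most once, so $\sum_n|T^n\phi|\le\sup|\phi|$ almost everywhere. Hence $\phi\in D^+$, and $\phi\in D$.

Suppose that $E=E_*$. Since $G$ is the identity on $E_*$, we have $s_G=1$ almost everywhere on $E_*$, and \eqref{eq:transfer} gives $T\phi=\phi$. Let $(\phi_k)$ be a summable backward orbit of $\phi$. Then $\phi-\phi_k\in\ker T^k$ and $\phi_k\to0$. By Step 2, $\phi\in\overline D$.

\medskip
\emph{Step 4. $D$ is dense.}

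Let $\phi=\one_{[0,x]}$, which corresponds to $\delta_x$. Then $T^n\phi$ corresponds to $\delta_{G^n(x)}-\delta_{G^n(0)}$, so it is the indicator function of an interval, up to sign. Let $\psi_n$ be its lift along the right inverse $R^n$ of $G^n$. Then $|\psi_n|\le1$, the function $\psi_n$ lives on $R^n(I)$, and $T^n\psi_n=T^n\phi$. In the decomposition
\[
\phi=(\phi-\psi_n)+\psi_n\one_\Omega+\psi_n\one_{R^n(I)\setminus\Omega},
\]
the first term lies in $\overline D$ by Step 2, and the second by Step 3. The third has norm at most $\lambda(R^n(I)\setminus\Omega)$. This tends to $0$, because the sets $R^n(I)$ decrease to $\Omega$. So $\phi\in\overline D$. These functions span a dense subspace of $L^1(I)$, which completes the proof.
\end{proof}

\begin{example}\label{ex:diffeo}
The map $f(x)=x+\frac1{20}\sin(5\pi x)$ is an increasing analytic diffeomorphism of $I$, and $P_f$ consists of its six fixed points $i/5$. By Theorem~\ref{thm:interval}, $T_f$ is mixing, chaotic and frequently hypercyclic.

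However, $f$ fails the targeting property around each fixed point $x_0$. Take $\eps=1/20$ and $y\in\{0,1\}$ with $|y-x_0|\ge1/2$. Each interval $[i/5,(i+1)/5]$ is invariant, so $|v-v_0|<\eps$ implies $|f^n(v)-f^n(v_0)|\le2/5$ for all $n$. Condition (ii), with $x_0$ in place of $0$, would then give $|y-x_0|<2/5+2\eps=1/2$, a contradiction.
\end{example}

\section{Conclusions}

The return sets of $T_f$ are governed by the metrics $d_n$, with no restriction on the space or on the map. As a result, hypercyclicity and weak mixing coincide for all Lipschitz-free operators on separable spaces, and both are described by the chain targeting property. The targeting property describes them on asymptotically uniformly discrete spaces, but Examples~\ref{ex:long} and~\ref{ex:diffeo} show that it does not do so in general.

Chaos and frequent hypercyclicity involve more than the return sets of open sets, and we have characterized them only on compact intervals. The proof there relies on the order of the line, through the monotone right inverse $R$. We leave the general case open.

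\begin{problem}
For which Lipschitz self-maps $f$ of a compact metric space is $T_f$ chaotic? For which is it frequently hypercyclic?
\end{problem}

\end{document}
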